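\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Eb}{\bar{E}}
\newcommand{\tCS}{\widetilde{CS}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{String homology of surfaces and the Goldman--Turaev complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
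Mathews and Schoenfeld asked for the homology of the complex of curves on a marked surface whose differential resolves crossings, and found it for discs. We compute it, in characteristic zero, for every compact connected oriented surface with boundary. Without marked points this is the Batalin--Vilkovisky complex of the Goldman--Turaev Lie bialgebra. The answer is an infinite tensor product, with one explicit finite-dimensional factor for each positive integer $k$, carried by $k$-fold cables. When the boundary is connected, the factors have the dimensions of sutured Floer homology groups of the surface times a circle.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper computes the homology of an elementary complex made of curves on a surface. The same complex occurs in string topology and symplectic field theory, and its homology turns out to be built from infinitely many pieces resembling sutured Floer homology.

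\subsection{The homology of curves on a surface}

Let $\Sigma$ be a compact connected oriented surface with $b\geq1$ boundary components, and put $r=1-\chi(\Sigma)$. Let $F\subset\partial\Sigma$ consist of $n\geq0$ points labelled ``in'' and $n$ points labelled ``out''. A \emph{string diagram} is an immersed compact oriented $1$-manifold with boundary $F$. Mathews and Schoenfeld \cite{MS} made homotopy classes of string diagrams into a complex over $\Z_2$. Contractible loops are set to zero, and $\partial$ sums the oriented resolutions of all crossings. They asked for its homology.

We answer this question for the signed complex $CS(\Sigma,F)$ over $\C$, in which closed strings anticommute (section \ref{sec:signs}). Write $HS(\Sigma,F)$ for its homology. When $F=\emptyset$ the complex is a familiar one. It is $\Lambda\g$, where $\g$ is spanned by the nontrivial free homotopy classes of loops, and $\partial$ is the sum of the Goldman bracket \cite{Go} and the Turaev cobracket \cite{Tu}.

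Choose disjoint arcs $a_1,\ldots,a_r$, missing $F$, which cut $\Sigma$ into a disc. The \emph{length} of a diagram is its number of intersections with these arcs. Length filters $CS$, and hence $HS$. A \emph{colouring} $\gamma$ assigns $0$ or $1$ to each component of $\partial\Sigma\setminus F$ so that, along the boundary, the colour rises at every ``out'' point and falls at every ``in'' point. Let $m(\gamma)$ be the number of arcs $a_i$ whose ends have different colours. Define
\[
p_F(t)=\sum_{\gamma\text{ non-constant}}2^{n-1}(2t)^{m(\gamma)}(1+t^2)^{r-m(\gamma)}
\;+\;
\begin{cases}
\sum_{j=0}^r\binom rj\,|2j-1|\,t^{2j} & F=\emptyset,\\
0 & F\neq\emptyset.
\end{cases}
\]

\begin{thm}\label{thm:main}
For every $(\Sigma,F)$,
\[
\sum_{N\geq0}\dim\gr_N HS(\Sigma,F)\;t^N=p_F(t)\prod_{k\geq2}p_\emptyset(t^k).
\]
\end{thm}

The $k$th factor comes from strings made of $k$ parallel strands. For the once-punctured torus, for example, $H(\Lambda\g)$ has series $\prod_{k\geq1}(1+2t^{2k}+3t^{4k})$. In general the homology of length at most $N$ has dimension $e^{O(\sqrt N)}$, although the chain groups grow exponentially once $r\geq2$.

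Part of this structure can be stated without arcs. Put
\[
v=p_\emptyset(1)=2+(r-1)2^r+(2^b-2)2^{r-1}.
\]

\begin{thm}\label{thm:mcg}
The homology of $\Lambda\g$ is the union of canonical subspaces $H_0\subseteq H_1\subseteq\cdots$, invariant under the mapping class group, with $\dim H_m=v^m$. In particular every class lies in a finite-dimensional representation of the mapping class group.
\end{thm}

\subsection{Floer homology and earlier work}

For the disc, Mathews and Schoenfeld identified string homology with the sutured Floer homology $SFH(\Sigma\times S^1,F\times S^1)$. On any surface they proved vanishing when two consecutive marked points have the same label. Mathews \cite{Ma} then treated annuli over $\Z_2$, leaving open the case with alternating points on both boundary components. He found extra classes coming from multiply covered loops, and suggested that they reflect some higher structure related to $SFH$. Our factors $k\geq2$ describe this structure in characteristic zero.

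Let $UT\Sigma\cong\Sigma\times S^1$ be the unit tangent bundle, with sutures $\Gamma$ the vectors tangent to $\partial\Sigma$.

\begin{thm}\label{thm:floer}
Take sutured Floer homology with $\Z_2$ coefficients.
\begin{enumerate}
\item If $F$ alternates and meets every boundary component, then $p_F(1)=\dim SFH(\Sigma\times S^1,F\times S^1)$.
\item If $\partial\Sigma$ is connected, then $p_\emptyset(1)=\dim SFH(UT\Sigma,\Gamma)$.
\end{enumerate}
\end{thm}

So the group expected in \cite{MS} accounts for just the first factor. The other factors are trivial only for the disc.

The complex $\Lambda\g$ exists because $\g$ is involutive, as Chas showed \cite{Chas}. Cieliebak and Latschev \cite{CL} related it, for closed hyperbolic surfaces, to the symplectic field theory of the unit cotangent bundle. We know of no earlier computation of its homology for a surface with $\chi<0$.

Our method draws on several earlier ideas. Alekseev, Naef, Pulmann and \v{S}evera \cite{ANPS} discovered that the differential of $\Lambda\g$ is governed by the odd Casimir element of the queer Lie superalgebra. Section \ref{sec:complex} is a diagrammatic form of this, in the oriented Brauer--Clifford category \cite{BCK}. We prove acyclicity by squaring an odd operator, in the manner of Kostant \cite{Ko} and of Dirac cohomology (compare \cite{Chan}). Strings of one thickness behave like the generator of Khovanov's dg category \cite{Kh}. Sections \ref{sec:line} and \ref{sec:cut} are modelled on spherical twists \cite{ST} and on Beilinson's resolution of the diagonal of $\mathbb P^1$ \cite{Be}.

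Characteristic zero is essential to the proof, and we do not determine the $\Z_2$ groups of \cite{MS}. We do not treat closed surfaces. Theorem \ref{thm:floer} compares dimensions only; we expect its second part to hold for all $b$, but do not prove this.

Section \ref{sec:complex} defines the signed complex. Section \ref{sec:thick} introduces thick strings and shows that different thicknesses are independent on a disc. Section \ref{sec:line} finds a projective line of objects in each thickness. In section \ref{sec:cut} we cut the surface to obtain a small model of the complex, and in section \ref{sec:compute} we compute its homology. Section \ref{sec:floer} proves theorem \ref{thm:floer}.

\section{The signed string complex}\label{sec:complex}

Vector spaces are complex and $\Z_2$-graded, with the Koszul sign rule. We write $\Pi$ for the parity shift. A bracket of two morphisms is a supercommutator.

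\subsection{Dotted diagrams}

\begin{defn}
A \emph{dotted diagram} is a string diagram in general position with a finite ordered set of dots on its strings. The space $\tCS(\Sigma,F)$ is spanned by dotted diagrams, graded by the number of dots mod $2$, subject to these relations.
\begin{enumerate}
\item Diagrams homotopic relative to $F$ are equal. Dots may slide along strings, but not past each other.
\item Exchanging two dots in the ordering changes the sign.
\item If a string meets dot $i+1$ and then immediately dot $i$, both may be erased at the cost of a factor $\frac12$.
\item A diagram with a contractible closed string is zero.
\end{enumerate}
\end{defn}

The dots on an arc span the Clifford algebra $\Cl=\C[c]/(c^2-\frac12)$, with $c$ odd. The dots on a closed string span $\Cl/[\Cl,\Cl]=\C c$. Thus undotted closed strings vanish and dotted ones anticommute. A basis of $\tCS$ consists of homotopy classes of diagrams without contractible or repeated closed strings, with one dot on each closed string and at most one on each arc.

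Dotted diagrams in a rectangle are the morphisms of a monoidal category, whose objects are sequences of arrows $\uparrow,\downarrow$. When diagrams are stacked or juxtaposed, the upper or left dots come first. We write $\1$ for the empty sequence and $XY$ for the product. Rotation gives duals $X^*$. On $\uparrow\uparrow$ we have the crossing $\sigma$ and the dots $c_1,c_2$.

\subsection{The differential}

Define $\partial$ by summing over crossings the local replacement
\[
\sigma\longmapsto c_1-c_2,
\]
where the new dot is placed first in the ordering.

Put $\Omega=\frac12(c_1-c_2)\sigma$. Direct calculation gives
\begin{equation}\label{eq:omega}
[\Omega,c_1]=[\Omega,c_2]=0,\qquad[\Omega,\sigma]=c_1-c_2.
\end{equation}
For a sequence $X$ and $i<j$, let $\Omega_{ij}$ be $\Omega$ applied to strands $i$ and $j$. For each of these strands which points down, we bend round the two corresponding ends of $\Omega$ and multiply by $-1$. Put $D_X=\sum_{i<j}\Omega_{ij}$.

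\begin{lem}\label{lem:inner}
The operator $\partial$ is well defined on $\tCS(\Sigma,F)$, and $\partial^2=0$. On morphisms it obeys the Leibniz rule for composition and product, and for $f:X\to Y$,
\[
\partial f=D_Yf-(-1)^{|f|}fD_X.
\]
\end{lem}

\begin{proof}
The Leibniz rules are clear for diagrams. So we need only check the formula when $f$ is one dot, upward crossing, cup or cap, with vertical strands beside it.

The terms $\Omega_{ij}$ with at most one index on the distinguished piece contribute zero in total. For a dot this follows from \eqref{eq:omega}, for a crossing from symmetry, and for a cup or cap from the sign in the definition of $\Omega_{ij}$. The term with both indices on the piece gives $c_1-c_2$ for a crossing. For a cup or cap it creates a contractible loop. This proves the formula.

The right side respects the relations, so $\partial$ does so in a rectangle. The relations on $\Sigma$ are generated by isotopies and relations inside rectangles, so $\partial$ is well defined. Resolving two crossings in the two possible orders gives opposite orderings of the new dots, so $\partial^2=0$.
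\end{proof}

\subsection{Signs and the Goldman--Turaev bialgebra}\label{sec:signs}

Number the ``in'' points and the ``out'' points from $1$ to $n$. A string diagram $s$ determines a permutation, sending the end of each arc to its start. Write it as a product of transpositions $(p\,q)$, and place the corresponding product of elements $c_p-c_q\in\Cl^{\otimes n}$ at the ``out'' points. Put one dot on each closed string. The resulting element $[s]$ is determined up to sign, since the $c_p-c_q$ are unit vectors which lift the transpositions to the Pin group.

Each crossing contributes $\pm[s']$ to $\partial[s]$, where $s'$ is its resolution. At a crossing of two arcs, this is the definition of $[s']$. At a self-crossing, exactly one of the two terms leaves no closed string undotted. At a crossing of a closed string with another string, each term gives $\frac12[s']$, with the same sign.

\begin{defn}
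The \emph{signed string complex} $CS(\Sigma,F)$ is the subcomplex of $\tCS(\Sigma,F)$ spanned by the elements $[s]$.
\end{defn}

Reducing its coefficients mod $2$ gives the complex of \cite{MS} modulo diagrams with a repeated closed string. Adding dots at the ``out'' points gives an isomorphism of filtered complexes
\begin{equation}\label{eq:clifford}
\tCS(\Sigma,F)\cong\Cl^{\otimes n}\otimes CS(\Sigma,F).
\end{equation}

If $F=\emptyset$, both complexes are $\Lambda\g$. A self-crossing of a loop $x$ contributes $x_{\rm left}\wedge x_{\rm right}$. A crossing of $x$ and $y$ contributes the merged loop, with the sign of the intersection. So $\partial$ is the second order operator with
\[
\partial1=0,\qquad\partial x=\delta x,\qquad\partial(x\wedge y)=\delta x\wedge y-x\wedge\delta y+[x,y],
\]
where $[\cdot,\cdot]$ and $\delta$ are the Goldman bracket and Turaev cobracket. This is the usual Batalin--Vilkovisky operator \cite{ANPS}.

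\section{Thick strings}\label{sec:thick}

\subsection{The Sergeev algebra}

The endomorphisms of $\uparrow^p$ form the Sergeev algebra $A_p=\Cl^{\otimes p}\rtimes S_p$. Let $e_p\in\C S_p$ be the symmetriser. We use the following classical facts; see \cite[sections 2--3]{WW} and \cite[III.8]{Mac}.

The superalgebra $A_p$ is semisimple. Its simple modules $S^\lambda$ and central idempotents $z_\lambda$ are indexed by strict partitions $\lambda$ of $p$. If $\lambda$ has $\ell$ parts, then $\End S^\lambda$ is $\C$ for even $\ell$ and $\Cl$ for odd $\ell$. We have $S^{(p)}=A_pe_p$. The characteristic map takes induction products to products, and $S^\lambda$ to $2^{-\lfloor\ell/2\rfloor}Q_\lambda$, where the Schur $Q$-functions $Q_\lambda$ are linearly independent. For any partition $\lambda$,
\begin{equation}\label{eq:Q}
Q_{\lambda_1}\cdots Q_{\lambda_\ell}=Q_\lambda+(\text{terms }Q_\nu\text{ with }\nu\text{ strictly dominating }\lambda).
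\end{equation}
Here $Q_\lambda$ and $z_\lambda$ are taken to be zero if $\lambda$ is not strict.

Write $D_p$ for $D_{\uparrow^p}$, and put
\[
\kappa(k)=\frac{k^3-k}{24},\qquad\kappa(\lambda)=\sum_i\kappa(\lambda_i).
\]
For a composition $\kk=(k_1,\ldots,k_\ell)$ of $p$, put $e_\kk=e_{k_1}\otimes\cdots\otimes e_{k_\ell}$ and $\Omega_\kk=D_p-\sum_iD_{k_i}$.

\begin{lem}\label{lem:sergeev}
Let $\lambda$ be the partition with the same parts as $\kk$, and let $f=z_\lambda e_\kk$.
\begin{enumerate}
\item $\Omega_\kk$ supercommutes with $\bigotimes_iA_{k_i}$, and $\Omega_\kk^2=D_p^2-\sum_iD_{k_i}^2$.
\item If $\lambda$ is strict, then $fA_pf\cong\Cl^{\otimes\ell}$, $\Omega_\kk f=0$, and $D_p^2z_\lambda=-\kappa(\lambda)z_\lambda$.
\item $\Omega_\kk$ is invertible on the image of $e_\kk-f$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $D_p$ and $\sum D_{k_i}$ induce $\partial$ on $\bigotimes A_{k_i}$, which gives (1). Since $\partial^2=0$, the element $D_p^2$ is central.

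By \eqref{eq:Q}, $S^\lambda$ occurs $2^{\lfloor\ell/2\rfloor}$ times in $A_pe_\kk$. So $fA_pf$ has dimension $2^\ell$. It receives a unital map from the simple superalgebra $\bigotimes e_{k_i}A_{k_i}e_{k_i}\cong\Cl^{\otimes\ell}$, and this map must be an isomorphism. No nonzero odd element of $\Cl^{\otimes\ell}$ supercommutes with the whole algebra, so $\Omega_\kk f=0$.

Next, $D_ke_k=ue_k$ with $u=\frac12\sum_i(k+1-2i)c_i$, and $D_k$ anticommutes with $u$. Therefore $D_k^2e_k=-u^2e_k=-\kappa(k)e_k$. Together with (1), this gives $D_p^2f=-\kappa(\lambda)f$, proving (2).

Finally, $\Omega_\kk^2$ acts on $z_\nu e_\kk$ by $\kappa(\lambda)-\kappa(\nu)$. As $\kappa$ is strictly convex on $[0,\infty)$, this is nonzero when $\nu$ strictly dominates $\lambda$.
\end{proof}

\subsection{Twisted objects}

The symmetriser is not a cycle. We correct this by twisting the differential.

\begin{defn}
An \emph{object of curvature} $\kappa\in\C$ is a triple $(X,e,\alpha)$. Here $X$ is a finite direct sum of sequences of arrows and their parity shifts, $e$ is an even idempotent of $X$, and $\alpha$ is an odd endomorphism, such that
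\[
\partial e+[\alpha,e]=0,\qquad(\partial\alpha+\alpha^2)e=\kappa e.
\]
Morphisms to $(X',e',\alpha')$ form the space $e'\Hom(X,X')e$, with the operator
\[
df=\partial f+\alpha'f-(-1)^{|f|}f\alpha.
\]
\end{defn}

We have $d^2=\kappa'-\kappa$. Write $H(X,Y)$ for the homology of $\Hom(X,Y)$ if the curvatures agree, and put $H(X,Y)=0$ otherwise. Curvature adds under products. The dual $(X^*,e^*,-\alpha^*)$ has curvature $-\kappa$, and its cups and caps are closed. Among objects of one curvature we may form cones of closed even morphisms and images of closed even idempotents. We write $\simeq$ for even homotopy equivalence.

We will use the following observation:
\begin{equation}\label{eq:trick}
\text{if }d=d'+d''\text{ with }[d',d'']=0\text{ and }d'\text{ invertible, then }[d,\tfrac12d'^{-1}]=1.
\end{equation}
For example, a tensor product of two morphism spaces with opposite nonzero values of $d^2$ is acyclic.

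The \emph{strings of thickness} $k$ are the objects
\[
E_k=(\uparrow^k,e_k,-D_k),\qquad\Eb_k=E_k^*,
\]
of curvatures $\pm\kappa(k)$. Each has endomorphism algebra $\Cl$, with $d=0$. Note that $E_1=\,\uparrow$. Let $\T$ be the class of objects generated by $\1$ and the thick strings under products, shifts, cones and images of closed even idempotents.

For a strict partition $\lambda$ of $p$, put $N_\lambda=(\uparrow^p,z_\lambda e_\lambda,-D_p)$. The differential on endomorphisms of $E_{k_1}\cdots E_{k_\ell}$ is $[\Omega_\kk,\cdot]$. So lemma \ref{lem:sergeev} gives
\begin{equation}\label{eq:merge}
E_{k_1}\cdots E_{k_\ell}\simeq
\begin{cases}
N_\lambda&\text{if the $k_i$ are distinct},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The equivalence is $z_\lambda$ followed by a permutation, so it respects the Clifford actions. The homotopy is $\frac12\Omega_\kk^{-1}(e_\kk-f)\in A_p$.

\subsection{The cabling lemma}

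The next lemma says that, in homology, a thick string cannot be split.

Let $X$ be a product of thick strings with total curvature zero. The \emph{type} of a diagram in $\Hom(\1,X)$ is the array $\nu=(\nu_{ab})$ recording how many strands join factor $a$ to factor $b$. Picture it as a set of weighted chords. Let $\cro(\nu)$ be the sum of $\nu_{ab}\nu_{a'b'}$ over pairs of chords with four distinct, interleaved ends. This is the least number of crossings in a diagram of type $\nu$. Call $\nu$ a \emph{cabling} if each factor meets only one chord. Then each chord joins some $E_k$ to some $\Eb_k$.

\begin{lem}[Cabling lemma]\label{lem:cable}
The function $\cro$ filters $\Hom(\1,X)$, and the associated graded complex splits over types. The summand of a cabling with $j$ chords is $\Cl^{\otimes j}$, with zero differential. Every other summand is acyclic.
\end{lem}

\begin{proof}
Let $\beta$ be the diagram which draws each chord of $\nu$ as parallel strands. The space of type $\nu$ is obtained by attaching to $\beta$, at each factor $a$ of thickness $k$, an element of $e_kA_k$ (or its rotated version). The only relations slide elements of $A_{\nu_{ab}}$ along chords.

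Resolving a crossing of $\beta$ gives a diagram with fewer than $\cro(\nu)$ crossings, so it lowers the filtration. The remaining terms of $d$ preserve type. By lemma \ref{lem:inner}, they insert $D_k$ between $\beta$ and the element attached at each factor, with opposite signs for $E_k$ and $\Eb_k$.

At the factor $a$, write $D_k=\Omega_a+\sum_bD_{\nu_{ab}}$. The terms $D_{\nu_{ab}}$ at the two ends of a chord cancel. So the graded differential is $\sum_ad_a$, where $d_a$ inserts $\pm\Omega_a$. By lemma \ref{lem:sergeev}(1), each $d_a$ is well defined, and different $d_a$ anticommute. Up to sign, the eigenvalues of $d_a^2$ are
\[
\kappa(k)-\sum_b\kappa(\lambda^b),
\]
where $\lambda^b$ is a strict partition of $\nu_{ab}$. We have $\kappa(k+l)>\kappa(k)+\kappa(l)$ for all $k,l\geq1$. So if $a$ meets two chords, these eigenvalues are nonzero and \eqref{eq:trick} applies. For a cabling every $\Omega_a$ is zero, and each chord contributes $e_kA_ke_k\cong\Cl$.
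\end{proof}

\begin{cor}[K\"unneth formula]\label{cor:kunneth}
Suppose $X,Y\in\T$ are built from one set of thicknesses, and $X',Y'\in\T$ from a disjoint set. Then the product
\[
H(X,Y)\otimes H(X',Y')\to H(XX',YY')
\]
is an isomorphism.
\end{cor}

\begin{proof}
The assertion passes to cones and summands, so assume all four objects are products of thick strings. Rotate the sources into the targets. The product map preserves $\cro$ and is a bijection on cablings. If $X$ and $Y$ have different curvatures, there are no cablings and both sides vanish.
\end{proof}

\subsection{States}

A \emph{turnback} at a block of consecutive factors is a strand with both ends in the block. Diagrams with a turnback there span a subcomplex. Indeed, they are the diagrams which can be drawn with fewer strands leaving a neighbourhood of the block than there are endpoints in it, and resolving a crossing preserves this property.

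A \emph{state} is a function $s:\{1,2,\ldots\}\to\{0,+,-,*\}$ with almost all values $0$. It is equivalent to the pair of strict partitions
\[
\lambda=\{k:s(k)\in\{+,*\}\},\qquad\mu=\{k:s(k)\in\{-,*\}\}.
\]
Put $|s|=|\lambda|+|\mu|$ and $N_s=N_\lambda N_\mu^*$. Let $C_s$ be the Clifford algebra acting on $N_s$, with one generator for each part of $\lambda$ and of $\mu$. Let $\bar s$ be $s$ with $+$ and $-$ exchanged, so that $N_{\bar s}=N_s^*$. Put
\[
\Delta_s(Y)=\Hom(Y,N_s)/(\text{turnbacks at }N_s).
\]

Define $T_s\in\T$ as a product over $k$, in any order. Its $k$th factor is $\1$, $E_k$ or $\Eb_k$ if $s(k)$ is $0$, $+$ or $-$. If $s(k)=*$, it is the cone of the evaluation map
\begin{equation}\label{eq:cone}
\Hom(\1,E_k\Eb_k)\otimes\1\longrightarrow E_k\Eb_k,
\end{equation}
or the same cone for $\Eb_kE_k$. The algebra $C_s$ acts on $T_s$ by closed morphisms. There is a map $\tau_s:T_s\to N_s$ which projects each cone to its target, crosses all the $\Eb$ factors to the right, and applies \eqref{eq:merge}. Modulo turnbacks it is closed and $C_s$-linear.

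\begin{lem}\label{lem:states}
For $Y_0,\ldots,Y_p\in\T$ and total curvature zero, the maps $\tau_{s_j}$ induce a quasi-isomorphism
\[
\Hom(\1,Y_0T_{s_1}Y_1\cdots T_{s_p}Y_p)\to\Hom(\1,Y_0N_{s_1}Y_1\cdots N_{s_p}Y_p)/(\text{turnbacks at the }N_{s_j}).
\]
In particular $H(Y,T_s)\cong H(\Delta_s(Y))$ naturally in $Y\in\T$. Hence $T_s$, with its $C_s$-action, is independent of the choices up to homotopy equivalence.
\end{lem}

\begin{proof}
We may assume the $Y_j$ are products of thick strings. We factor the map into four steps.

First, inserting $\Hom(\1,E_k\Eb_k)$ at an adjacent pair of factors identifies cablings of the other factors with cablings which join the pair. By lemma \ref{lem:cable}, it is a quasi-isomorphism onto the subcomplex of turnbacks at the pair. This remains true modulo turnbacks at other pairs. So the cones can be replaced, one at a time, by their targets modulo turnbacks.

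Second, divide by the remaining turnbacks within each $T_{s_j}$. No further cabling is lost, since a chord of a cabling joins equal thicknesses. So this is a quasi-isomorphism.

Third, cross the $\Eb$ factors to the right. This is an isomorphism of the quotient complexes, since resolving one of the new crossings creates a turnback.

Fourth, apply \eqref{eq:merge}, whose maps and homotopies preserve turnbacks. The last assertion follows from Yoneda's lemma.
\end{proof}

\section{A projective line of objects}\label{sec:line}

In this section morphisms are taken up to homotopy.

\subsection{A single thickness}

Fix $k$ and omit it from the notation. The algebra $\Cl^{\otimes2}\cong\End(\C^{1|1})$ acts on $E\Eb$, and $\Hom(\1,E\Eb)$ is its simple module. Let $P$ be the image of the primitive even idempotent which fixes the cup. Then $E\Eb\cong P\oplus\Pi P$. Define $P'\subset\Eb E$ in the same way. The cone of \eqref{eq:cone} is $\C^{1|1}\otimes\Cone(\1\to P)$.

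By lemma \ref{lem:states}, $\Cone(\1\to P)\simeq\Cone(\1\to P')$. Call this object $\Pi L$. We obtain exact triangles
\[
L\xrightarrow{x_0}\1\longrightarrow P,\qquad L\xrightarrow{x_1}\1\longrightarrow P'.
\]
It helps to think of $\1$ and $L$ as the sheaves $\mathcal O$ and $\mathcal O(-1)$ on $\mathbb P^1$.

\begin{lem}\label{lem:L}\
\begin{enumerate}
\item The maps $x_0\otimes E$, $\Eb\otimes x_0$, $x_1\otimes\Eb$ and $E\otimes x_1$ are zero. The four maps with $x_0,x_1$ exchanged are isomorphisms.
\item $H(\1,L)=0$, $H(L,L)=\C$, and $V:=H(L,\1)$ has basis $x_0,x_1$.
\item The cup $\1\to LL^*$ is an isomorphism.
\item For $m\geq1$, $\dim H(\1,L^m)=m-1$ and $\dim H(\1,(E\Eb)^m)=\dim H(\1,(\Eb E)^m)=2^{2m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cup $E\to PE$ is split by a cap, so $x_0\otimes E=0$. By \eqref{eq:merge}, $EE\simeq0$. So $P'E\simeq0$, and $x_1\otimes E$ is invertible. The other cases are symmetric.

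(2) Let $s$ be the state whose only nonzero value is $s(k)=*$. Then $\Delta_s(\1)=0$, and $\Delta_s(E\Eb)=\Cl^{\otimes2}$ with $d=0$. So $H(\1,T_s)=0$ and $\dim H(T_s,T_s)=4$, giving the first two claims. As $\dim H(P,\1)=1$, the first triangle gives $\dim V\leq2$. By (1), $x_0$ and $x_1$ are independent.

(3) Let $Z$ be the cone of the cup. By (2), $H(\1,Z)=0$. Since $P'^*$ is a summand of $\Eb E$, the map $x_1^*$ gives $L^*E\simeq E$. The map $E\to LL^*E\simeq E$ is adjoint to the identity of $L^*E$. It is therefore nonzero, hence invertible. So $H(E\Eb,Z)=H(E,ZE)=0$. Now $P^*$ is a summand of $E\Eb$ and $LP^*\simeq P^*$, so $Z$ is built by cones from $\1$ and summands of $E\Eb$. Thus $H(Z,Z)=0$.

(4) By (1), $PL\simeq P$, so there are triangles $L^{m+1}\to L^m\to P$. The space $H(\1,P)$ is even and one-dimensional. Inductively $H(\1,L^m)$ is odd, maps to zero in $H(\1,P)$, and has dimension $m-1$. Also $PE\simeq E\oplus\Pi E$ by (1), so $E\Eb E$ is four copies of $E$ up to parity. As $\dim H(\1,E\Eb)=2$, the last formulas follow, using symmetry for $\Eb E$.
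\end{proof}

For $0\neq x\in V$, define $P_x$ by the triangle
\[
L\xrightarrow{x}\1\xrightarrow{\iota}P_x\xrightarrow{\pi}\Pi L.
\]
It depends only on the line of $x$. We have $P_{x_0}\simeq P$ and $P_{x_1}\simeq P'$.

\begin{lem}\label{lem:points}\
\begin{enumerate}
\item Multiplying $P_x$ by $L$ or $L^*$, on either side, gives $P_x$. Also $P_x^*\simeq\Pi P_x$.
\item $H(\1,P_x)$ and $H(P_x,\Pi L)$ are one-dimensional, spanned by $\iota$ and $\pi$.
\item $H(P_x,P_y)=0$ if $x,y$ are independent. The even part of $H(P_x,P_x)$ is $\C$.
\item $x\otimes P_x=0$ and $P_x\otimes x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry assume $x\notin\C x_1$. Then $E\otimes x$ and $x\otimes\Eb$ are invertible, so $P_x$ annihilates $\Eb E$ on both sides. Hence $x_1$ and $x_1^*$ become invertible after multiplying by $P_x$. By lemma \ref{lem:L}(3), $x^*$ is identified with $x\otimes L^*$, whose cone is $P_xL^*\simeq P_x$. This proves (1). Part (2) follows from lemma \ref{lem:L}(2).

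For (3), use the long exact sequence containing $H(P_x,P_y)\to H(\1,P_y)\to H(L,P_y)$. The last two spaces are even and one-dimensional. The map between them sends $\iota$ to $\iota x$, which vanishes exactly when $x\in\C y$.

By (3), $x\otimes P_x$ is a multiple of the isomorphism $x_1\otimes P_x$. Composing these two maps with $L\otimes\iota$ gives $\iota x=0$ and $\iota x_1\neq0$. So the multiple is zero. The other side is similar.
\end{proof}

\subsection{Several thicknesses}

Restore the subscripts on $L_k$ and $V_k$. A \emph{letter} of thickness $k$ is one of $E_k$, $\Eb_k$, $L_k$, or $P_x$ with $x\in V_k$. These have \emph{charges} $1,-1,0,0$. A \emph{word} is a product of letters. By lemma \ref{lem:states}, letters $E,\Eb,L$ of different thicknesses commute up to isomorphism. The letters $P_x$ need more care.

\begin{lem}\label{lem:transport}
Let $B$ be a word with no letter of thickness $k$. Then $L_kB\simeq BL_k$, and for $0\neq x\in V_k$,
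\[
P_xB\simeq BP_{\theta_Bx}.
\]
Here $\theta_B\in PGL(V_k)$ fixes the lines of $x_0$ and $x_1$, and is multiplicative in $B$. It depends only on the net charges of $B$ in the various thicknesses.
\end{lem}

\begin{proof}
Let $M$ be a letter of thickness $l\neq k$ for which there is an even isomorphism $g:L_kM\to ML_k$. The even endomorphisms of $M$ are scalars. So by corollary \ref{cor:kunneth}, both $x\mapsto x\otimes M$ and $y\mapsto(M\otimes y)g$ identify $V_k$ with the even part of $H(L_kM,M)$. Comparing them defines $\theta_M$, and taking cones gives $P_xM\simeq MP_{\theta_Mx}$. This applies to $M=E_l,\Eb_l,L_l$.

Suppose $P_xB\simeq BP_y$ and $H(B,\1)\neq0$. Apply $H(\cdot,P_x)$ and the K\"unneth formula. We get $H(P_y,P_x)\neq0$, so $y\in\C x$.

It follows that $\theta_{L_l}=1$. Exchanging $k$ and $l$, we see that $L_k$ commutes with the letters $P_y$ of thickness $l$. So $\theta$ is defined for these letters too, and is trivial by the same argument. Taking $B=E_l\Eb_l$ gives $\theta_{\Eb_l}=\theta_{E_l}^{-1}$.

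Finally, $E_l$ commutes with $E_k\Eb_k\simeq P_{x_0}\oplus\Pi P_{x_0}$. By the K\"unneth formula and lemma \ref{lem:points}(3), $\theta_{E_l}$ fixes the line of $x_0$. Likewise it fixes that of $x_1$. So all the $\theta_M$ commute, and the lemma follows.
\end{proof}

Suppose the charged letters of thickness $k$ in a word are present and alternate. Give a position in the word \emph{colour} $0$ if the next such letter on its right is $E_k$, or the next on its left is $\Eb_k$. Give it colour $1$ otherwise.

\begin{lem}\label{lem:colour}
In such a word, suppose every $P$ letter of thickness $k$ is $P_{x_j}$, with $j$ its colour. Then at a letter $L_k$ of colour $j$, the map $x_j$ induces zero and $x_{1-j}$ induces an isomorphism. In particular $\pi:P_{x_j}\to\Pi L_k$ induces a split surjection of words.
\end{lem}

\begin{proof}
By symmetry suppose the letter is followed by $BE_k$, where $B$ has no charged letter of thickness $k$. Move $E_k$ to the left, using lemma \ref{lem:transport} and the relations $L_kE_k\simeq E_k$ and $P_{x_0}E_k\simeq E_k\oplus\Pi E_k$. This gives $BE_k\simeq E_kB'$ for some object $B'$. Now apply lemma \ref{lem:L}(1).
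\end{proof}

\begin{lem}\label{lem:span}
Let $W$ be a word whose letters of thickness $k$ are $m\geq2$ copies of $L_k$. Form $W(x)$ by replacing the first copy by $P_x$, and each later copy by $P_{\theta_Bx}$, where $B$ consists of the letters of other thicknesses between the first copy and that one. Then, ignoring parity, the images of the maps
\[
H(\1,W(x))\to H(\1,W),\qquad0\neq x\in V_k,
\]
induced by $\pi$ span $H(\1,W)$.
\end{lem}

\begin{proof}
Make the replacements from left to right. By lemmas \ref{lem:transport} and \ref{lem:points}(4), each replacement after the first gives a split surjection. So the image is the kernel of
\[
f_x:H(\1,W)\to H(\1,W'),
\]
where $W'$ omits the first $L_k$, and $f_x$ applies $x$ there.

Let $h$ be the dimension of $H(\1,\cdot)$ for the word formed by the other thicknesses. By lemma \ref{lem:transport} and the K\"unneth formula, the source $A$ and target $A'$ of $f_x$ have dimensions $(m-1)h$ and $(m-2)h$. The word with only the first letter replaced gives dimension $h$. So $\dim\ker f_x\leq h$, and $f_x$ is onto for every $x\neq0$.

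As $f_x$ is linear in $x$, the kernels form a bundle $\mathcal K$ on $\mathbb P(V_k)$, with an exact sequence
\[
0\to A'^*\otimes\mathcal O(-1)\to A^*\otimes\mathcal O\to\mathcal K^*\to0.
\]
Since $\mathcal O(-1)$ has no sections, $A^*\to H^0(\mathcal K^*)$ is injective. So no nonzero functional on $A$ vanishes on all the kernels.
\end{proof}

\section{Cutting the surface}\label{sec:cut}

\subsection{The disc and the bands}

Regard $\Sigma$ as a disc with $r$ bands, the $i$th having cocore $a_i$. Draw the marked points and the $2r$ feet of the bands along the top of the disc.

A \emph{band object} is a pair $Y\boxtimes Z$ of objects of $\T$ with opposite curvatures, or anything obtained from such pairs by shifts, cones and images of closed even idempotents. Morphism complexes of pairs are tensor products. Put
\[
R(Y\boxtimes Z)=\Hom(YZ,\1),\qquad K(Y_1\boxtimes Z_1,\ldots,Y_r\boxtimes Z_r)=\Hom(\1,W).
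\]
Here $W$ has $Y_i$ and $Z_i$ at the first and second feet of band $i$, and $E_1$ or $\Eb_1$ at each marked point. Both constructions extend to all band objects. Filling the bands and the disc with diagrams gives a map
\[
R(X_1)\otimes\cdots\otimes R(X_r)\otimes K(X_1,\ldots,X_r)\to\tCS(\Sigma,F).
\]
It is a chain map, because the twisting terms $\alpha$ cancel at each foot.

Let $R_N\subset R$ be spanned by diagrams with at most $N$ strands running from $Y$ to $Z$. We claim that
\begin{align}
\gr_NR(Y\boxtimes Z)&=\bigoplus_{|s|=N}\Delta_s(Y)\otimes_{C_s}\Delta_{\bar s}(Z),\label{eq:grR}\\
\gr_N\tCS(\Sigma,F)&=\bigoplus_{\sum|s_i|=N}\Big(K(N_{s_1}\boxtimes N_{\bar s_1},\ldots,N_{s_r}\boxtimes N_{\bar s_r})/\text{turnbacks at the feet}\Big)\Big/\!\sim,\label{eq:grCS}
\end{align}
where $\sim$ slides $C_{s_i}$ along band $i$.

For \eqref{eq:grCS}, note that each string has a unique reduced word in the bands, cyclically reduced if the string is closed. So a homotopy class of minimal length $N$, when cut along the arcs, gives a disc diagram without turnbacks. We may sort the strands in each band by direction, say $p$ one way and $q$ the other. The cut diagram is then unique up to sliding $A_p\otimes A_q$ along the band.

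Twisting these strands by $-D_p$ and $-D_q$, and dually at the other foot, does not change the differential. Finally, with $f_\lambda=z_\lambda e_\lambda$, semisimplicity gives
\[
A_p=\bigoplus_\lambda A_pf_\lambda\otimes_{f_\lambda A_pf_\lambda}f_\lambda A_p.
\]
Together with lemma \ref{lem:sergeev}(2), this proves \eqref{eq:grCS}. The same argument for a single band proves \eqref{eq:grR}.

\subsection{A small model}

The algebra $C_s\otimes C_{\bar s}\cong\End(C_s)$ is a matrix superalgebra. So forming $\otimes_{C_s}$ amounts to taking the image of a primitive even idempotent. Let $U_s$ be the image of this idempotent on $T_s\boxtimes T_{\bar s}$. The maps $\tau_s$ and $\tau_{\bar s}$, joined by a cap, give a cycle $\bar\rho_s\in\gr_{|s|}R(U_s)$. By lemma \ref{lem:states}, \eqref{eq:grR} and \eqref{eq:grCS}, these cycles induce quasi-isomorphisms
\begin{equation}\label{eq:qis}
\bigoplus_{|s|=N}\Hom(\cdot,U_s)\to\gr_NR,\qquad
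\bigoplus_{\sum|s_i|=N}K(U_{s_1},\ldots,U_{s_r})\to\gr_N\tCS(\Sigma,F).
\end{equation}
(In the first map, summands where the curvatures of $Y$ and $N_s$ differ are acyclic by \eqref{eq:trick}.)

Let $M_s$ be the word with letter $E_k$, $\Eb_k$ or $L_k$ when $s(k)$ is $+$, $-$ or $*$, in increasing order of $k$. Let $M'_s$ be the corresponding word for $\bar s$, in decreasing order. Let $m(s)$ be the number of charged letters in $M_s$. The charged letters give an action of the matrix superalgebra $\Cl^{\otimes2m(s)}$ on $M_s\boxtimes M'_s$. Up to parity, $U_s$ is the image of a primitive even idempotent of this algebra. In particular,
\begin{equation}\label{eq:copies}
M_s\boxtimes M'_s\text{ is a sum of }2^{m(s)}\text{ copies of }U_s,\text{ up to parity.}
\end{equation}

Write $s'\leq s$ if $s'$ is obtained by changing some values $*$ to $0$. By lemma \ref{lem:cable}, there are no morphisms in homology between words with different net charges in some thickness. Also $H(\1,L_k)=0$. So by the K\"unneth formula,
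\begin{equation}\label{eq:order}
H(U_s,U_{s'})=0\quad\text{unless }s'\leq s.
\end{equation}

\begin{prop}\label{prop:model}
There is an increasing union $\B$ of iterated cones, with one term $U_s$ for each state, and a cycle $\rho\in R(\B)$, with the following properties.
\begin{enumerate}
\item The attaching maps $U_s\to U_{s'}$ vanish unless $s'<s$.
\item The component $\rho_s$ lies in $R_{|s|}(U_s)$ and lifts $\bar\rho_s$.
\item $\rho$ induces filtered maps $\Hom(\cdot,\B)\to R$ and $K(\B,\ldots,\B)\to\tCS(\Sigma,F)$ which are quasi-isomorphisms on associated graded complexes.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose the part $\B_{N-1}$ with $|s|<N$ has been built. By \eqref{eq:qis}, $\Hom(\cdot,\B_{N-1})\to R_{N-1}$ is a quasi-isomorphism. For $|s|=N$, lift $\bar\rho_s$ to $\rho_s\in R_N(U_s)$. Then $d\rho_s$ is a cycle in $R_{N-1}(U_s)$. So it is homologous to $\rho\phi$ for a closed odd map $\phi:U_s\to\B_{N-1}$.

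By \eqref{eq:order}, we can choose $\phi$ to land in the subobject formed by the states $s'<s$. Adjust $\rho_s$ by an element of $R_{N-1}$ so that $d\rho_s=\rho\phi$, and attach $U_s$ along $\phi$. This gives (1) and (2), and (3) is \eqref{eq:qis}.
\end{proof}

\section{Homology computation for surfaces}\label{sec:compute}

For $\s=(s_1,\ldots,s_r)$, let $W_\s$ be the word along the top of the disc with $M_{s_i}$ and $M'_{s_i}$ at the feet of band $i$. The \emph{charge pattern} of $\s$ records which $s_i(k)$ are $+$ and which are $-$. By proposition \ref{prop:model}(1), $K(\B,\ldots,\B)$ is the direct sum of filtered subcomplexes $K_q$, one for each charge pattern $q$.

\begin{defn}
A charge pattern is \emph{consistent} if, for every $k$:
\begin{enumerate}
\item[(a)] the charged letters of thickness $k$ in $W_\s$ alternate;
\item[(b)] those lying strictly between the two feet of any band have net charge zero.
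\end{enumerate}
\end{defn}

\subsection{Inconsistent case}

If $s(k)=0$, let $s^k$ be the state obtained by changing this value to $*$. No state lies between $s$ and $s^k$, so the attaching map $\phi:U_{s^k}\to U_s$ is closed. By the K\"unneth formula, $H(U_{s^k},U_s)=V_k\otimes V_k$ up to parity. Write
\[
\phi=\sum_{i,j\in\{0,1\}}\phi_{ij}\,x_i\boxtimes x_j.
\]

\begin{lem}\label{lem:phi}
The coefficients $\phi_{10}$ and $\phi_{01}$ are nonzero.
\end{lem}

\begin{proof}
Form $Y\boxtimes Z$ from $M_{s^k}\boxtimes M'_{s^k}$ as follows. Replace the first $L_k$ by $P_{x_0}$, the second by $P_{x_1}$, and every other letter $L_l$ by $L_l^*$. We have
\[
H(\1,L_l)=0,\qquad H(L_l^*,\1)=0,\qquad H(L_l^*,L_l)=H(\1,L_l^2)\neq0.
\]
So $H(Y\boxtimes Z,U_{s'})$ is nonzero exactly for $s'=s$ and $s'=s^k$.

On the other hand, $P_{x_0}$ commutes with all the factors of other thicknesses, by lemma \ref{lem:transport} and its dual. As $P_{x_0}P_{x_1}\simeq0$, we get $YZ\simeq0$. So $R(Y\boxtimes Z)$ is acyclic, and hence so is $\Hom(Y\boxtimes Z,\B)$. Therefore $\phi$ induces an isomorphism between the two nonzero groups above.

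By lemma \ref{lem:points}(2), composition with $x_j$ is zero on $H(P_{x_j},L_k)$. So only the term $\phi_{10}$ acts, and it must be nonzero. Exchanging $P_{x_0}$ and $P_{x_1}$ gives $\phi_{01}\neq0$.
\end{proof}

\begin{prop}\label{prop:bad}
If $q$ is inconsistent, then the length spectral sequence of $K_q$ converges to zero.
\end{prop}

\begin{proof}
The filtration is bounded below and exhaustive, so it suffices to show that $K_q$ is acyclic.

If (a) fails, then every $W_\s$ is contractible. Indeed, we can gather the letters of thickness $k$, absorb each $L_k$, and use $E_kE_k\simeq0$ or $\Eb_k\Eb_k\simeq0$.

Suppose (a) holds and (b) fails for thickness $k$ and band $i$. Then band $i$ is uncharged in thickness $k$: otherwise its feet would carry opposite letters, and alternation would force (b). Moreover its two feet have different colours.

Filter $K_q$ by length, omitting the contribution of $s_i(k)$. The graded pieces are sums of cones of maps
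\[
K(\ldots,U_{s^k},\ldots)\to K(\ldots,U_s,\ldots)
\]
induced by $\phi$ in band $i$. By lemma \ref{lem:colour}, one of $x_1\boxtimes x_0$ and $x_0\boxtimes x_1$ acts invertibly on homology, and the other three terms of $\phi$ act by zero. By lemma \ref{lem:phi}, each cone is acyclic.
\end{proof}

\subsection{Consistent case}

\begin{prop}\label{prop:good}
If $q$ is consistent, then the length spectral sequence of $K_q$ degenerates at its first page
\[
\bigoplus_{\s\text{ of pattern }q}H\big(K(U_{s_1},\ldots,U_{s_r})\big).
\]
\end{prop}

\begin{proof}
Fix $\s$. It suffices to lift a spanning set of its summand to cycles of $K_q$.

\emph{Step 1: replacing the letters $L$.} We replace each $L_k$ in $W_\s$ by a letter $P_x$, one thickness at a time. If thickness $k$ has charged letters, use $P_{x_j}$ at positions of colour $j$. Otherwise use the rule of lemma \ref{lem:span}, with a free choice of $x\in V_k$. By lemmas \ref{lem:colour} and \ref{lem:span}, as these choices vary, the resulting words $W$ give maps
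\begin{equation}\label{eq:onto}
H(\1,W)\to H(\1,W_\s)
\end{equation}
whose images span.

\emph{Step 2: matching the feet.} We claim that the two letters $L_k$ of a band are replaced by the same $P_x$. If thickness $k$ has charged letters, the two positions have the same colour by (b).

Otherwise the two points differ by $\theta_B$, where $B$ consists of the intervening letters of other thicknesses. Those within the two feet have cancelling charges, since the feet are ordered oppositely. Those strictly between the feet have net charge zero in each thickness, by (b). So $\theta_B=1$.

Since $P_x^*\simeq\Pi P_x$, the feet of band $i$ in $W$ therefore carry a word $X_i$ and its dual $X_i^*$, up to parity.

\emph{Step 3: closing the bands.} The cap is a cycle in $R(X_i\boxtimes X_i^*)$. By proposition \ref{prop:model}, it is homologous to $\rho\psi_i$ for a closed map $\psi_i:X_i\boxtimes X_i^*\to\B$. As in \eqref{eq:order}, $H(X_i\boxtimes X_i^*,U_{s'})=0$ unless $s'\leq s_i$. So we may take $\psi_i$ to involve only these states.

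We claim that its leading component $\bar\psi_i:X_i\boxtimes X_i^*\to U_{s_i}$ is nonzero in homology. If not, the cap is homologous to an element of $R_{|s_i|-1}$. After rotation, the identity of $X_i$ is homotopic to a combination of diagrams with fewer than $|s_i|$ through strands. Such diagrams act as zero on $\Delta_{s_i}(X_i)$. But the homology of this complex is $H(X_i,T_{s_i})$, which is nonzero by lemma \ref{lem:points}(2) and the K\"unneth formula. This proves the claim.

By the same two results, $\bar\psi_i$ is the product of the maps $\pi$, followed by a nonzero homogeneous element of $\Cl^{\otimes2m(s_i)}$ mapping $M_{s_i}\boxtimes M'_{s_i}$ to $U_{s_i}$. This algebra is a matrix superalgebra and $U_{s_i}$ is cut out by a primitive idempotent. So that element is a split surjection.

Now $K(\psi_1,\ldots,\psi_r)$ sends cycles in $\Hom(\1,W)$ to cycles of $K_q$. Their leading terms are given by \eqref{eq:onto}, followed by a surjection onto the summand of $\s$. This surjection may depend on $W$, but its restriction to the image of \eqref{eq:onto} has the same image as the fixed idempotent, because the image of \eqref{eq:onto} is a Clifford submodule. So by step 1 the leading terms span.
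\end{proof}

\subsection{Counting the classes}

\begin{proof}[Proof of theorem \ref{thm:main}]
Combine propositions \ref{prop:model}, \ref{prop:bad} and \ref{prop:good} with \eqref{eq:clifford} and \eqref{eq:copies}. The series in the theorem is
\[
2^{-n}\sum_{\s\text{ consistent}}2^{-\sum_im(s_i)}\,\dim H(\1,W_\s)\;t^{\sum_i|s_i|}.
\]
Consistency is a separate condition for each thickness. By the K\"unneth formula, the sum is therefore a product over $k$. Fix $k$, and put $n_1=n$ and $n_k=0$ for $k\geq2$. We include $2^{-n_k}$ in the $k$th factor.

Suppose first that there are no charged letters of thickness $k$, which requires $n_k=0$. Choose $j$ bands with value $*$. The word in thickness $k$ is $L_k^{2j}$, and $\dim H(\1,L_k^{2j})=|2j-1|$. The contribution is
\[
\sum_j\binom rj|2j-1|\,t^{2kj}.
\]

Now suppose there are charged letters. By (a), they colour the pieces of $\partial\Sigma$ along the disc. Condition (b) says that these colours match along both sides of each band. So the consistent charges in thickness $k$ correspond to the non-constant colourings $\gamma$, for the marking $F$ if $k=1$ and for the empty marking otherwise. The charged bands are the $m=m(\gamma)$ bands whose sides have different colours.

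There are $2(m+n_k)$ charged letters, and they absorb the letters $L_k$. Each uncharged band may take the value $0$ or $*$. By lemma \ref{lem:L}(4), $\gamma$ contributes
\[
2^{-n_k}\,2^{-m}\,2^{2(m+n_k)-1}\,t^{km}(1+t^{2k})^{r-m}=2^{n_k-1}(2t^k)^m(1+t^{2k})^{r-m}.
\]
Adding the contributions gives $p_F(t)$ for $k=1$, and $p_\emptyset(t^k)$ for $k\geq2$.
\end{proof}

\subsection{The mapping class group}

Let $F=\emptyset$. A \emph{net of thickness at most $m$} is a finite oriented graph embedded in the interior of $\Sigma$, labelled as follows. Each edge carries an object of $\T$ built from thicknesses at most $m$. At each vertex the product $X$ of the incident labels, dualised on incoming edges, has curvature zero, and the vertex carries a cycle in $\Hom(\1,X)$.

Replacing the edges by parallel strands gives an element of $\Lambda\g$. It is a cycle, since the twisting terms at the two ends of each edge cancel. Let $H_m$ be the span of the resulting homology classes.

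\begin{proof}[Proof of theorem \ref{thm:mcg}]
Orientation-preserving diffeomorphisms take nets to nets, so $H_m$ is invariant.

Let $\B^m\subset\B$ consist of the states supported in $\{1,\ldots,m\}$. Let $H'_m$ be the image of the homology of $K(\B^m,\ldots,\B^m)$ in $H(\Lambda\g)$. Inconsistent patterns contribute nothing to $H'_m$, by proposition \ref{prop:bad}. For consistent patterns, the lifts in proposition \ref{prop:good} lie in this subcomplex, and classes independent on the first page stay independent in $H(\Lambda\g)$. The count above gives $\dim H'_m=v^m$, and the $H'_m$ exhaust the homology.

Each of those lifts is homologous to a net with one vertex and edges labelled $X_1,\ldots,X_r$. So $H'_m\subseteq H_m$.

Conversely, isotope a net so that its vertices lie in the disc and its edges run straight through the bands. It is then obtained from a cycle in $K(X_1\boxtimes X_1^*,\ldots,X_r\boxtimes X_r^*)$ by filling the bands with caps, where the $X_i$ involve only thicknesses at most $m$. By the K\"unneth formula, $H(X_i\boxtimes X_i^*,U_s)=0$ whenever $s$ involves a larger thickness. So each cap factors through $\B^m$ up to homotopy, and the class of the net lies in $H'_m$.
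\end{proof}

\section{Comparison with sutured Floer homology}\label{sec:floer}

\begin{proof}[Proof of theorem \ref{thm:floer}]
In (1) there is exactly one colouring, so $p_F(1)=2^{n+r-1}=2^{n-\chi(\Sigma)}$. This is the dimension of $SFH(\Sigma\times S^1,F\times S^1)$ by \cite{HKM}.

For (2), let $\Sigma$ have genus $g$, so $r=2g$. Then $\Sigma\times S^1$ is the exterior of the Borromean knot in $\#^{2g}(S^1\times S^2)$, with the fibre as meridian. In a trivialisation of $T\Sigma$, the tangent to $\partial\Sigma$ turns $1-2g$ times. So $\Gamma$ consists of two curves of slope $f=\pm(2g-1)$. By \cite{Ju}, $SFH(UT\Sigma,\Gamma)$ is the group $\widehat{HFK}$ of the dual knot in the $f$-surgery. Vertical tori generate the second homology of that manifold, so by the adjunction inequality only torsion spin$^c$ structures contribute.

Let $C$ be the complex $CFK^\infty$ of the Borromean knot. The associated graded form of the surgery formula of Hedden and Levine \cite[Theorem 1.1]{HL} gives this group as the homology of
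\[
\bigoplus_{s\in\Z}\Cone\Big(C\{i\leq0,\,j=s\}\oplus C\{i=0,\,j\leq s+f-1\}\longrightarrow C\{i=0\}\Big).
\]
The second map is the inclusion. The first is the inclusion into $C\{j=s\}$, followed by a homotopy equivalence of degree $-2s$.

By \cite[section 9]{OS}, $C$ has zero differential, and $C\{i=0\}$ has $\binom{2g}{g+a}$ generators with Alexander and Maslov gradings both equal to $a$. So both maps are injective. Their images are the gradings $a\leq-s$ and $a\leq s+f-1$ respectively. A generator of grading $a$ contributes one dimension to the homology when both inequalities hold or both fail, and nothing otherwise. This happens for exactly $|f-2a|$ values of $s$. For either sign of $f$, the total is
\[
\sum_{a=-g}^{g}\binom{2g}{g+a}|f-2a|=\sum_{j=0}^{2g}\binom{2g}{j}|2j-1|.
\]
With one boundary component and $F=\emptyset$ there are no non-constant colourings, so this is $p_\emptyset(1)$.
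\end{proof}

\end{document}
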